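\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}[section]

\newcommand{\SV}{\ensuremath{\mathrm{SV}}}
\newcommand{\SSV}{\ensuremath{\mathrm{SSV}}}
\newcommand{\pspace}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\np}{\ensuremath{\mathsf{NP}}}
\newcommand{\TQBF}{\ensuremath{\mathsf{TQBF}}}
\newcommand{\grp}[1]{\ensuremath{\mathsf{g}#1}}

\title{A Short Proof that Stable Voting is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dickey, Psomas, and Terzoglou proved that winner determination is \pspace-complete for Stable Voting and Simple Stable Voting, two recursive rules due to Holliday and Pacuit. We give a short, self-contained proof that treats the two rules together. After a reordering of the margins in their tournament, the analysis consists of three brief lemmas and one induction. Hardness still holds when all margins are distinct and the winner is promised to be one of two given candidates.
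\end{abstract}

\section{Introduction}

A voting rule turns the rankings submitted by an electorate into a winner. If one candidate beats each rival by a majority, a \emph{Condorcet-consistent} rule elects that candidate, and such rules differ only in what they do when there is none. \emph{Stable Voting} (\SV) and \emph{Simple Stable Voting} (\SSV), proposed by Holliday and Pacuit~\cite{HPstable}, consult smaller elections. Candidate $A$ has a claim to victory whenever $A$ wins the election from which some $B$ has been removed, and the claim with the largest margin of $A$ over $B$ prevails. Under \SV, only candidates who are undefeated in the sense of Split Cycle~\cite{HPsplit} may make a claim.

Evaluating this recursion directly can take exponential time. Dickey, Psomas, and Terzoglou~\cite{DPT} explained why, by showing that both rules have a \pspace-complete winner problem. Their reduction uses twelve groups of edges. Its analysis takes eleven lemmas and claims for \SSV, and five more to transfer the result to \SV. It is the only proof we know of. In this paper, we show that most of that analysis can be avoided.

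\subsection{Our Contribution}

We reprove the theorem of~\cite{DPT} in full: for both rules, for uniquely weighted tournaments, and under the promise that one of two given candidates $C,D$ wins (Theorem~\ref{thm:main}). No result of~\cite{DPT} is assumed.

The outline of the reduction is theirs. We keep their candidates, their encoding of a truth value by the deletion of a literal, their guards against deleting both literals of a variable, and their way of expressing a quantifier by the order of four margins. We change the order of the other margins, and we replace the analysis. Three ideas account for the savings.

First, under either rule, \emph{a candidate whose worst loss exceeds their best win cannot be elected} (Lemma~\ref{lem:blocking}). We choose the margins so that this fact alone disqualifies everyone except $C$ and $D$ in each subtournament that encodes a partial assignment. There is then no need to follow the order in which the auxiliary candidates are eliminated.

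Second, \emph{guards and clauses become one gadget}, which we call a checker. A checker is disqualified as long as one of its designated blockers is present. To achieve this we move the edges from $D$ to the clauses up in the order, so that $D$ acts as an extra literal of every clause, and we move the edges between guards and clauses down. Four groups of edges remain, and the order inside three of them is arbitrary.

Third, \emph{we determine only the type of the winner} in subtournaments that do not encode an assignment. The resulting statement (Lemma~\ref{lem:checker}) holds for both rules and for arbitrary subsets of candidates. Hence we need neither a classification of the subtournaments visited by the recursion nor a proof that the two rules agree on them.

\subsection{Related Work}

\paragraph{Stable Voting and Split Cycle.}
The \SV\ winner is always undefeated. Holliday, Moss\'e, Norman, Pacuit, and Wang~\cite{HMNPW} showed that, with distinct margins, this also holds for the \SSV\ winner with up to six candidates, but can fail with seven. Our Lemma~\ref{lem:blocking} identifies one kind of defeat that \SSV\ respects at every size. Its proof for \SSV\ adapts the opening step of their argument for five candidates, while the elementary tests for a defeat that we use for \SV\ appear in~\cite[Observation~5.1]{DPT}. The observation behind Lemma~\ref{lem:comparison} is due to Holliday and Pacuit~\cite[Section~2]{HPstable}.

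\paragraph{Computational complexity.}
Hardness results for winner determination go back to Bartholdi, Tovey, and Trick~\cite{BTT}, who treated the rules of Dodgson and Kemeny. Among refinements of Split Cycle, the neutral version of Ranked Pairs has an \np-complete winner problem~\cite{BF}. Subsequent to~\cite{DPT}, Dickey and Terzoglou~\cite{DT} proved \pspace-completeness for another recursive rule, the tournament equilibrium set, by a different construction.

\section{Preliminaries}\label{sec:prelims}

A \emph{weighted tournament} $G=(V,w)$ assigns a nonzero integer $w(A,B)=-w(B,A)$, the margin of $A$ over $B$, to each ordered pair of distinct candidates. We call every such pair an \emph{edge} $A\to B$, with \emph{tail} $A$ and \emph{weight} $w(A,B)$. Edges can thus be positive or negative, and ``heavier'' always compares signed weights. The tournament is \emph{uniquely weighted} if no two edges have equal weight. We assume this everywhere except in the proof of membership in \pspace. A nonempty set $S\subseteq V$ is identified with the subtournament it induces. Appendix~\ref{apx:profile} recalls how to pass from tournaments to ballots.

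\begin{definition}[Defeat~\cite{HPsplit,HPstable}]
For distinct $A,B\in S$, candidate $B$ \textbf{defeats} $A$ in $S$ unless $S$ contains a directed path from $A$ to $B$ whose edges all have weight at least $w(B,A)$. A candidate whom nobody defeats is \textbf{undefeated} in $S$.
\end{definition}

If $w(A,B)>0$, the one-edge path shows that $B$ does not defeat $A$.

\paragraph{Critical edges.}
Given a rule $f$, an edge $A\to B$ of $S$ is \emph{critical} in $S$ if $f(S\setminus\{B\})=A$. The term comes from~\cite{DPT}, although we do not require an undefeated tail when $f=\SV$. In this language, the two recursions read as follows.

\begin{definition}[Simple Stable Voting~\cite{HPstable}]
If $|S|=1$, then $\SSV(S)$ is the only member of $S$. Otherwise, it is the tail of the heaviest critical edge of $S$.
\end{definition}

\begin{definition}[Stable Voting~\cite{HPstable}]
If exactly one candidate is undefeated in $S$, then $\SV(S)$ is that candidate. Otherwise, it is the tail of the heaviest edge among the critical edges of $S$ whose tails are undefeated in $S$.
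\end{definition}

Both rules are well defined; for \SV, the existence of a winner is~\cite[Section~4]{HPstable}. From now on, $f$ stands for either rule, and ``$A$ wins $S$'' means $f(S)=A$.

\paragraph{Example.}
Let $w(a,b)=3$, $w(b,c)=2$, and $w(c,a)=1$. The critical edges are $a\to c$, $c\to b$, and $b\to a$, with weights $-1,-2,-3$, and only $a$ is undefeated. So $a$ wins under both rules, but $c$ wins once $b$ is deleted. Our construction is this cycle with each vertex replaced by a family of candidates.

\section{The Tournament Construction}\label{sec:construction}

We reduce from \TQBF, the problem of deciding whether a closed formula
\[
\Phi=Q_1x_1\cdots Q_nx_n\;(\varphi_1\wedge\cdots\wedge\varphi_m)
\]
is true, where each $Q_i$ is $\exists$ or $\forall$ and each clause $\varphi_k$ is a disjunction of literals. This problem is \pspace-complete~\cite{SM}.

\subsection{Main Construction}

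The tournament $G(\Phi)$ has a set $V(\Phi)$ of $N=3n+m+2$ candidates, of three types.
\begin{itemize}
\item The \emph{players} are $C$ and $D$. Player $C$ \emph{owns} the existential variables, and $D$ owns the universal ones.
\item The \emph{literals} are $T_i$ and $F_i$ for $i\in[n]$. They stand for $x_i$ and $\neg x_i$, respectively.
\item The \emph{checkers} are the \emph{guards} $X_i$ for $i\in[n]$ and the \emph{clause candidates} $L_k$ for $k\in[m]$.
\end{itemize}
Each checker $R$ has a set $\beta(R)$ of \emph{blockers}:
\[
\beta(X_i)=\{T_i,F_i\},
\qquad
\beta(L_k)=\{D\}\cup\{\text{literals that occur in }\varphi_k\}.
\]
Note that neither $C$ nor any checker is a blocker.

\begin{construction}[Positive edges of $G(\Phi)$]\label{con:edges}
List the following edges group by group, and give them the weights $\binom N2,\ldots,2,1$ in that order. The order inside \grp2, \grp3, and \grp4 is arbitrary.
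\begin{enumerate}[label=($\mathsf g$\arabic*),leftmargin=3em]
\item \textbf{Players to literals:} for $i=1,\ldots,n$ in turn, the four edges
\[
P\to T_i,\qquad P\to F_i,\qquad P'\to T_i,\qquad P'\to F_i,
\]
where $P$ is the owner of $x_i$ and $P'$ is the other player.
\item \textbf{Blockers to checkers:} $B\to R$ for each checker $R$ and each $B\in\beta(R)$.
\item \textbf{Checkers to non-blockers:} $R\to A$ for each checker $R$ and each player or literal $A\notin\beta(R)$.
\item \textbf{Edges within a type:} $C\to D$, and an arbitrarily oriented edge between any two literals and between any two checkers.
\end{enumerate}
\end{construction}

Each pair of candidates is listed exactly once. Thus $G(\Phi)$ is uniquely weighted, and it can be built in polynomial time. Figure~\ref{fig:overview} summarizes it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,font=\small,
  fam/.style={draw,rounded corners,minimum width=2.8cm,minimum height=0.8cm}]
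\node[fam] (P) at (0,0) {players $C,D$};
\node[fam] (L) at (3.5,1.8) {literals $T_i,F_i$};
\node[fam] (R) at (7,0) {checkers $X_i,L_k$};
\draw[->] (P) -- node[above left] {\grp1} (L);
\draw[->] (L) -- node[above right] {\grp2 (from blockers)} (R);
\draw[->] (R) -- node[below] {\grp3 (to non-blockers)} (P);
\end{tikzpicture}
\caption{The main cycle of $G(\Phi)$. Not drawn are the edges $D\to L_k$ (in \grp2), the edges from checkers to literals that do not block them (in \grp3), and \grp4.}
\label{fig:overview}
\end{figure}

\subsection{Useful Definitions}

\begin{definition}[Free checker]
A checker $R\in S$ is \textbf{free} in $S$ if $\beta(R)\cap S=\emptyset$.
\end{definition}

The next definition describes the sets that encode partial assignments. We allow clauses to be missing, so that a single induction covers the deletion of both literals and clauses.

\begin{definition}[Position]
Let $0\le j\le n$, let $\alpha$ assign truth values to $x_1,\ldots,x_j$, and let $K\subseteq[m]$. The corresponding \textbf{position} is the set consisting of
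\begin{itemize}[itemsep=0pt]
\item both players, all guards, and the clause candidates $L_k$ with $k\in K$;
\item for each $i\le j$, whichever of $T_i,F_i$ is true under $\alpha$ (the \textbf{settled} literals);
\item for each $i>j$, both $T_i$ and $F_i$.
\end{itemize}
The position is \textbf{true} if $Q_{j+1}x_{j+1}\cdots Q_nx_n\bigwedge_{k\in K}\varphi_k$ holds under $\alpha$, and \textbf{false} otherwise. An empty conjunction counts as true.
\end{definition}

In particular, $V(\Phi)$ is a position, and it has the same truth value as $\Phi$.

\section{PSPACE-Completeness of Both Rules}\label{sec:hardness}

The \emph{winner determination} problem for a rule asks whether a given candidate wins a given weighted tournament.

\begin{theorem}[Dickey, Psomas, and Terzoglou~\cite{DPT}]\label{thm:main}
For each of \SV\ and \SSV, winner determination is \pspace-complete. It remains \pspace-hard on uniquely weighted tournaments whose winner is promised to be one of two given candidates.
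\end{theorem}

The proof uses the following two lemmas, which we prove in Sections~\ref{sec:general} and~\ref{sec:checker}. The first holds in every uniquely weighted tournament, and the second describes our gadget.

\begin{lemma}[Comparison Lemma]\label{lem:comparison}
Let $A\to B$ be critical in $S$, and suppose that $B$ does not defeat $A$ in $S$ (as is the case if $w(A,B)>0$). Then either $A$ wins $S$, or the winner of $S$ is the tail of a heavier critical edge.
\end{lemma}

\begin{lemma}[Checker Lemma]\label{lem:checker}
Let $S\subseteq V(\Phi)$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $S$ has a free checker, then a free checker wins $S$.
\item If $S$ has no free checker and contains a player, then a player wins $S$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For membership, evaluate the recursion depth first. Its depth is at most the number of candidates, each level stores a set $S$ and the winners of the sets $S\setminus\{B\}$, and defeats are found by graph search. This takes polynomial space. The same is true if margins may be tied, whether ties are broken in a fixed order or each call returns a set of winners as in~\cite{HPstable}.

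For hardness, we prove the following statement, which gives the theorem when applied to $V(\Phi)$:
\begin{center}
\emph{$C$ wins every true position, and $D$ wins every false position.}
\end{center}
We use strong induction on the number of candidates in the position. Let $S$ be the position given by $j$, $\alpha$, and $K$. Lemma~\ref{lem:checker} has two immediate consequences.
\begin{enumerate}[label=(\roman*)]
\item \emph{A player wins $S$.} Indeed, no checker is free in $S$, since $S$ contains $D$ and a literal of every variable.
\item \emph{No edge from a player to a settled literal is critical in $S$.} Indeed, deleting a settled literal frees its guard, so a checker wins the remaining set.
\end{enumerate}

\medskip\noindent\textbf{Case 1: $j<n$.}
The sets $S\setminus\{T_{j+1}\}$ and $S\setminus\{F_{j+1}\}$ are the positions given by the two extensions of $\alpha$ to $x_{j+1}$. Each is won by a player, so two of the four \grp1 edges of $x_{j+1}$ are critical. Every edge of $S$ that is heavier than all four goes from a player to a settled literal, and by (ii) is not critical. So the heaviest critical edge of $S$ is one of the four. It is positive, so its tail wins $S$ by Lemma~\ref{lem:comparison}.

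The two edges of the owner of $x_{j+1}$ come first. Hence the owner wins $S$ if and only if the owner wins at least one of the two smaller positions. Now apply the induction hypothesis. If $Q_{j+1}=\exists$, then $C$ wins $S$ exactly when at least one of the two is true, that is, when $S$ is true. If $Q_{j+1}=\forall$, then $D$ wins $S$ exactly when at least one of the two is false, that is, when $S$ is false. Together with (i), this proves the statement for $S$.

\medskip\noindent\textbf{Case 2: $j=n$ and $S$ is true.}
Every checker in $S$ has a literal of $S$ among its blockers, so $S\setminus\{D\}$ has no free checker. By Lemma~\ref{lem:checker}(b), $C$ wins $S\setminus\{D\}$. Thus the positive edge $C\to D$ is critical.

Suppose that $D$ wins $S$. By Lemma~\ref{lem:comparison}, there is a positive critical edge $D\to B$. By construction, $B$ is a literal or a clause candidate. It is not a literal, by (ii). It is not a clause candidate either, since then $S\setminus\{B\}$ would be a smaller true position, won by $C$. This is a contradiction, so $C$ wins $S$ by (i).

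\medskip\noindent\textbf{Case 3: $j=n$ and $S$ is false.}
Choose $k\in K$ such that $\alpha$ falsifies $\varphi_k$. Since $C$ is not a blocker, $S\setminus\{C\}$ has no free checker, and $D$ wins it by Lemma~\ref{lem:checker}(b). Thus $D\to C$ is critical. Moreover, $C$ does not defeat $D$ in $S$: the path $D\to L_k\to C$ has its edges in \grp2 and \grp3, whereas $C\to D$ is in \grp4.

Suppose that $C$ wins $S$. By Lemma~\ref{lem:comparison}, there is a critical edge $C\to B$ with $w(C,B)>w(D,C)$, that is, with $w(B,C)<w(C,D)$. Then $B$ is not a checker, because edges from checkers to $C$ are in \grp3. It is not a literal, by (ii). Finally, $B\ne D$, because $L_k$ is free in $S\setminus\{D\}$, so a checker wins that set by Lemma~\ref{lem:checker}(a). This is a contradiction, so $D$ wins $S$ by (i).
\end{proof}

\subsection{Two General Properties of the Rules}\label{sec:general}

In this subsection, $S$ is an arbitrary uniquely weighted tournament.

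\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
For \SSV, this is immediate from the definition. For \SV, the candidate $A$ wins $S\setminus\{B\}$ and so is undefeated there. The paths that witness this are also paths in $S$, and $B$ does not defeat $A$, so $A$ is undefeated in $S$. If $\SV(S)\ne A$, then $S$ has at least two undefeated candidates. The winner is then the tail of the heaviest critical edge with an undefeated tail, and this edge is heavier than $A\to B$.
\end{proof}

\begin{lemma}[Blocking Lemma]\label{lem:blocking}
Let $A,B\in S$ be distinct, and suppose that $w(B,A)>w(A,U)$ for all $U\in S\setminus\{A\}$. Then $A$ does not win $S$.
\end{lemma}

\begin{proof}
Every path from $A$ begins with an edge lighter than $B\to A$. So $B$ defeats $A$, which settles the case of \SV.

For \SSV, let $S$ be a smallest counterexample. Its heaviest critical edge has tail $A$. This edge must be $A\to B$, since a critical edge $A\to B'$ with $B'\neq B$ would make $S\setminus\{B'\}$ a smaller counterexample. Let $U=\SSV(S\setminus\{A\})$. Then $U\to A$ is critical as well, and
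\[
w(U,A)=-w(A,U)>-w(B,A)=w(A,B),
\]
a contradiction.
\end{proof}

\subsection{Correctness of the Checker Gadget}\label{sec:checker}

\begin{proof}[Proof of Lemma~\ref{lem:checker}]
A checker that is not free in $S$ has an incoming edge in \grp2, while its positive outgoing edges are in \grp3 or \grp4. By Lemma~\ref{lem:blocking}, it does not win $S$. Likewise, if $S$ contains a player, then each literal has an incoming edge in \grp1, while its positive outgoing edges are in \grp2 or \grp4, so no literal wins $S$. This proves (b).

For (a), suppose that $S$ has a free checker. We have just excluded the checkers that are not free, so it remains to show that no player or literal $A\in S$ wins.

For \SV, let $R$ be a free checker. The edge $R\to A$ is in \grp3, and all positive edges of $S$ entering $R$ are in \grp4. So every path from $A$ to $R$ ends with an edge lighter than $R\to A$. Hence $R$ defeats $A$, and $A$ does not win.

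For \SSV, let $S$ be a smallest counterexample to (a), won by the player or literal $A$, and let $A\to R$ be its heaviest critical edge. Since $A$ wins $S\setminus\{R\}$, minimality implies that this set has no free checker. A free checker stays free when another candidate is deleted, so $R$ must be the unique free checker of $S$. In particular, $R\to A$ is in \grp3. We now find a critical edge heavier than $A\to R$, which is a contradiction.
\begin{itemize}
\item If $R$ is the only checker in $S$, then $R$ wins $S\setminus\{A\}$ by minimality. So $R\to A$ is critical, and $w(R,A)>0>w(A,R)$.
\item If $S$ contains another checker $R'$, then $R$ is still the unique free checker of $S\setminus\{R'\}$, because $R'$ is not a blocker. By minimality $R$ wins this set, so $R\to R'$ is critical. This edge or its reverse is in \grp4, so $|w(R,R')|<w(R,A)$, and therefore $w(R,R')>w(A,R)$.\qedhere
\end{itemize}
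\end{proof}

\section{Discussion}

The proof shows that hardness depends on little of the tournament's structure. The quantifiers are encoded by the order of the $4n$ largest margins. All other margins only need to fall into three bands, and the majority relation among the literals, or among the checkers, can be anything at all.

One might hope to shorten the argument further with a mirror image of Lemma~\ref{lem:blocking}, saying that $A$ cannot win if some positive edge $B\to A$ is heavier than every edge entering $B$. This would give Lemma~\ref{lem:checker}(a) at once. It is true for \SV, but it fails for \SSV\ on the seven-candidate example of~\cite{HMNPW} (take the edge $d\to a$ in~\cite[Figure~2]{DPT}). It would be interesting to know which other kinds of defeat \SSV\ always respects.

\appendix
\section{Constructing a Voting Profile}\label{apx:profile}

Theorem~\ref{thm:main} also holds when the input is a list of ballots. Margins can be computed from ballots in polynomial time, so membership is unaffected. For hardness we use, as in~\cite{DPT}, the standard construction of McGarvey~\cite{McGarvey} and Debord~\cite{Debord}. For each positive edge $A\to B$ of $G(\Phi)$, enumerate the other candidates as $U_1,\ldots,U_{N-2}$, and take $w(A,B)$ copies of each of the two ballots
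\[
A\succ B\succ U_1\succ\cdots\succ U_{N-2}
\qquad\text{and}\qquad
U_{N-2}\succ\cdots\succ U_1\succ A\succ B.
\]
These ballots add $2w(A,B)$ to the margin of $A$ over $B$ and cancel on every other pair. The resulting profile has $O(N^4)$ voters and margins $2w$. Doubling the weights preserves every comparison made by either rule, so the winner is that of $G(\Phi)$.

\end{document}
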